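\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^d_+}
\newcommand{\Hc}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Sharp regularity for general HJB equations.\\ A three-point factorization method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study degenerate Hamilton--Jacobi--Bellman (HJB) equations on $[0,T]\times\R^d$, with or without an obstacle, whose driver may grow quadratically in the gradient. We show that the solution is Lipschitz in $(\sqrt{T-t},x)$ on the whole closed time interval. If there is no obstacle or an upper one, the solution is also semiconcave in these variables, with the same exponent $1+\alpha\in(1,2]$ as the data. This gives the best possible dependence on $T-t$ in the theorems of Buckdahn, Huang and Li. Moreover, no differentiable factor $\sigma$ is needed: if the equation involves $\sigma$ only through $\sigma\sigma^*$, it is enough that $\sigma\sigma^*$ has H\"older regularity $2+2\alpha$, and this exponent is optimal for every $\alpha$. In particular, the threshold for ordinary semiconcavity is $\sigma\sigma^*\in C^{3,1}$, although even a smooth nonnegative matrix may have no $C^1$ factorization.
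\end{abstract}

\noindent{\bf AMS subject classification.} 35B65, 35D40, 35K65, 49L25, 93E20.

\medskip
\noindent{\bf Keywords.} HJB equation, obstacle problem, semiconcavity, Lipschitz continuity, degenerate diffusion, sums of squares.

\section{Introduction}

This paper concerns the HJB equation
\begin{equation}\label{E0}
\partial_tV+\inf_{u\in U}H(t,x,V,\nabla V,D^2V,u)=0,
\end{equation}
and its versions with a lower and with an upper obstacle,
\begin{align}
\min\Big\{V-\varphi,\ -\partial_tV-\inf_{u\in U}H(t,x,V,\nabla V,D^2V,u)\Big\}&=0,\label{Elow}\\
\max\Big\{V-\varphi,\ -\partial_tV-\inf_{u\in U}H(t,x,V,\nabla V,D^2V,u)\Big\}&=0.\label{Eup}
\end{align}
Here $U$ is a compact metric space, gradients are row vectors, and
\[
H(t,x,y,p,X,u)=\tfrac12\tr\big(\sigma\sigma^*(t,x,u)X\big)+p\,b(t,x,u)+f\big(t,x,y,p\,\sigma(t,x,u),u\big).
\]
The coefficients are continuous, $\sigma$ takes values in $\R^{d\times m}$, and $\sigma\sigma^*$ may degenerate. A \emph{solution} is a bounded continuous function on $[0,T]\times\R^d$ which is a viscosity solution in $(0,T)\times\R^d$ and satisfies $V(T,\cdot)=\Phi$.

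For Lipschitz data the solution is the value function $V(t,x)=\inf_uY^{t,x,u}_t$ of a stochastic control problem. The state is the diffusion with coefficients $b,\sigma$, and $Y^{t,x,u}$ solves the backward stochastic differential equation with driver $f$ and terminal cost $\Phi$, reflected at $\varphi$ if there is an obstacle; see \cite{BL1,BL2,WY}. We study the Lipschitz continuity of $V$ and the following property.

\begin{definition}
Let $\alpha\in(0,1]$. A function $g$ on a convex set is \emph{$\alpha$-semiconcave} if there is a constant $C$ such that, for all points $\xi,\xi'$ of this set and all $\lambda\in[0,1]$,
\[
\lambda g(\xi)+(1-\lambda)g(\xi')\le g(\lambda\xi+(1-\lambda)\xi')+C\lambda(1-\lambda)|\xi-\xi'|^{1+\alpha}.
\]
Ordinary semiconcavity is the case $\alpha=1$.
\end{definition}

Semiconcavity in $x$ is classical when $\sigma$ has bounded second derivatives \cite{K,IL}. Joint regularity in $(t,x)$ was obtained by Buckdahn, Cannarsa and Quincampoix \cite{BCQ} through a time change, for \eqref{E0} with $f$ independent of $(y,z)$. Buckdahn, Huang and Li \cite{BHL} treated bounded Lipschitz drivers and obstacles. They proved that $V$ is Lipschitz on $[0,T-\delta]\times\R^d$ for every $\delta>0$. They also proved that the solution of \eqref{Eup} is semiconcave there if $f,\Phi,\varphi$ are semiconcave, $b,\sigma\in C^{1,1}$, and either $f$ does not depend on $z$ or $\varphi$ is constant (or smooth). For \eqref{Elow} they showed that semiconcavity fails. Jing \cite{J} extended the time change to equations with jumps, and Feleqi \cite{F} considered general moduli of semiconcavity for classical cost functionals. Recently Liu and Wei \cite{LW}, working with jumps and Lipschitz drivers, removed the alternative on $f$ and $\varphi$ from the theorem of \cite{BHL}.

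These joint estimates stay away from the terminal time. In addition, the semiconcavity results require a differentiable $\sigma$, even when the equation involves only $\sigma\sigma^*$. This is a real restriction. A nonnegative $C^{3,1}$ \emph{function} is a sum of squares of $C^{1,1}$ functions, by the theorem of Fefferman and Phong \cite{FP}. A smooth nonnegative \emph{matrix}, however, need not have any $C^1$ factorization; see Korobenko and Sawyer \cite{KS} for obstructions of this kind, and Example~\ref{exChoi} below. We shall reach the terminal time, and we shall determine how much H\"older regularity of $\sigma\sigma^*$ is needed.

Our standing assumptions are that, for some constant $L$ and uniformly in $u$:

\medskip
\noindent H1) $b,\sigma,\varphi,\Phi$ are bounded by $L$ and $L$-Lipschitz in $(t,x)$.

\smallskip
\noindent H2) $|f(t,x,0,0,u)|\le L$ and, with $\mathsf n=1+|z|+|z'|$,
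\[
|f(t,x,y,z,u)-f(t',x',y',z',u)|\le L\big(\mathsf n^2(|t-t'|+|x-x'|)+|y-y'|+\mathsf n|z-z'|\big).
\]
H3) $\Phi\ge\varphi(T,\cdot)$ in the case of \eqref{Elow}, and $\Phi\le\varphi(T,\cdot)$ in the case of \eqref{Eup}.

\medskip
\noindent Each of the three equations then has exactly one solution (Remark~\ref{remEx}).

\begin{theorem}\label{T1}
Assume H1)--H3), and let $V$ be a solution of \eqref{E0}, \eqref{Elow} or \eqref{Eup}. There is a constant $C$ such that, for all $(t,x),(t',x')\in[0,T]\times\R^d$,
\[
|V(t,x)-V(t',x')|\le C\Big(\big|\sqrt{T-t}-\sqrt{T-t'}\big|+|x-x'|\Big).
\]
In particular, the Lipschitz constant of $V$ on $[0,T-\delta]\times\R^d$ is $O(\delta^{-1/2})$.
\end{theorem}

For $\nu\in(k,k+1]$, with $k$ an integer, write $\Hc^\nu=C_b^{k,\nu-k}$. Thus $\Hc^2=C_b^{1,1}$ and $\Hc^4=C_b^{3,1}$. Let $\Sp$ be the cone of nonnegative symmetric $d\times d$ matrices. For the second theorem we fix $\alpha\in(0,1]$ and assume, uniformly in $u$:

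\medskip
\noindent H4) $\Phi$ and $\varphi$ are $\alpha$-semiconcave. For every $R$, $f$ is $\alpha$-semiconcave in $(t,x,y,z)$ on the set $\{|y|\le R,\ |z|\le R\}$.

\smallskip
\noindent H5) The columns of $\sigma$ and the coordinates of $z$ split into two groups, $\sigma=(\sigma^\I,\sigma^\II)$ and $z=(z^\I,z^\II)$, either of which may be empty, so that
\begin{itemize}
\item[(a)] $b,\sigma^\I\in\Hc^{1+\alpha}([0,T]\times\R^d)$;
\item[(b)] $f$ depends on $z^\II$ at most through $|z^\II|$;
\item[(c)] $c:=\sigma^\II(\sigma^\II)^*$ extends to a function in $\Hc^{2+2\alpha}([-\eta,T]\times\R^d;\Sp)$, for some $\eta>0$.
\end{itemize}

The smoothness hypothesis of \cite{BHL} is H5) with $\alpha=1$ and $\sigma=\sigma^\I$. At the other extreme, $\sigma=\sigma^\II$, the equation involves only $c=\sigma\sigma^*$. Every $c\in\Hc^{2+2\alpha}(\R^{1+d};\Sp)$ is then admissible, because $c^{1/2}$ is Lipschitz (Lemma~\ref{Lmat}).

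\begin{theorem}\label{T2}
Assume H1)--H5), and let $V$ be a solution of \eqref{E0} or \eqref{Eup}. Then
\[
\widetilde V(r,x):=V(T-r^2,x)
\]
is $\alpha$-semiconcave on $[0,\sqrt T]\times\R^d$. Consequently there is a constant $C$ such that, for all $\delta\in(0,T)$, all $(t,x),(t',x')\in[0,T-\delta]\times\R^d$ and all $\lambda\in[0,1]$,
\begin{multline}\label{rate}
\lambda V(t,x)+(1-\lambda)V(t',x')-V\big(\lambda(t,x)+(1-\lambda)(t',x')\big)\\
\le C\lambda(1-\lambda)\big(\delta^{-\frac12-\alpha}|t-t'|^{1+\alpha}+|x-x'|^{1+\alpha}\big).
\end{multline}
\end{theorem}

To our knowledge, under H5)(c) even the semiconcavity in $x$ is new, already for $f=0$ and no obstacle. Both theorems are sharp in the following sense.

\begin{theorem}\label{T3}
Let $\alpha\in(0,1]$.
\begin{itemize}
\item[\rm(i)] The orders $\delta^{-1/2}$ and $\delta^{-1/2-\alpha}$ cannot be improved.
\item[\rm(ii)] Theorem~\ref{T2} fails if $\Hc^{2+2\alpha}$ is replaced by $\bigcap_{\nu<2+2\alpha}\Hc^\nu$ in H5)(c), even for a linear equation with time-independent coefficients.
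\item[\rm(iii)] Theorem~\ref{T2} fails without H5)(b), even for constant $\sigma\sigma^*$. It also fails if $f$ is only Lipschitz, instead of $\alpha$-semiconcave, in $z$.
\end{itemize}
\end{theorem}

\begin{remark}
Statement (ii) is optimality in the H\"older scale. We do not claim that H5) is necessary for each individual equation, nor that the regularity required in $t$ alone is minimal. The extension to negative times in H5)(c) is automatic when $c$ does not depend on $t$. If $c$ has the required regularity only on $[0,T]\times\R^d$, a shift of time gives Theorem~\ref{T2} for $t\in[\eta,T]$, for every $\eta>0$.
\end{remark}

The proofs work directly with viscosity solutions. The time change is that of \cite{BCQ,BHL}, applied to the equation; estimates in terms of $\sqrt{T-t}$ obtained by scaling are familiar for American options \cite{JLL}. Quadratic growth is handled by a change of unknown, as in Barles \cite{Ba} and Kobylanski \cite{Ko}. For semiconcavity we triple the variables, following Ishii and Lions \cite{IL}, and use a finite-difference form of the classical Bernstein quantity $V_{\xi\xi}+\kappa V_\xi^2$. The main new point is that this argument needs factors of $c$ only at three almost collinear points at a time. On a line the obstruction to factorization disappears, since nonnegative matrix polynomials in \emph{one} variable are sums of squares.

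Section 2 contains the proofs of Theorem~\ref{T1} and Theorem~\ref{T3}(i). Section 3 gives the remaining counterexamples and proves Theorem~\ref{T2}. The Appendix (Section 4) collects facts on matrices and derives the form of the theorem of sums that we use.

Throughout, $|\cdot|$ is the Euclidean norm of vectors and matrices, and $X[\xi]=\xi^*X\xi$. Unless stated otherwise, $C$ denotes constants which depend only on $T,d,m,\alpha$, the constants in the assumptions, and $\sup|V|$.

\section{The joint Lipschitz continuity up to the terminal time}

We first look at what happens near $t=T$ for the heat equation.

\begin{example}\label{exHeat}
Take $d=m=1$, $\sigma=1$, $b=f=0$ and $\Phi(x)=-|\sin x|=\min(\sin x,-\sin x)$ in \eqref{E0}. Then H1)--H5) hold for every $\alpha$. With a standard Gaussian variable $\mathcal N$,
\[
V(t,0)=-\psi(\sqrt{T-t}),\qquad \psi(\rho):=E|\sin(\rho\mathcal N)|=\sqrt{2/\pi}\,\rho+O(\rho^3),\quad\rho\ge0.
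\]
As $\delta\to0$ we therefore have
\begin{align*}
V(T-\delta,0)-V(T-2\delta,0)&\sim(\sqrt2-1)\sqrt{2\delta/\pi},\\
V(T-\delta,0)+V(T-3\delta,0)-2V(T-2\delta,0)&\sim(2\sqrt2-1-\sqrt3)\sqrt{2\delta/\pi}.
\end{align*}
Both coefficients are positive, which proves Theorem~\ref{T3}(i). This function, like those in the examples below, also solves \eqref{Eup} with $\varphi\equiv2$.
\end{example}

For $r\in(0,\sqrt T]$ we introduce the time-changed function
\[
w^r(s,x)=V(T-r^2s,x),\qquad (s,x)\in[0,1]\times\R^d,
\]
and the forward equation
\begin{equation}\label{Er}
\partial_sw=r^2\inf_{u\in U}H(T-r^2s,x,w,\nabla w,D^2w,u)\quad\text{in }(0,1)\times\R^d.
\end{equation}
Then $w^r(0,\cdot)=\Phi$ and $w^r(1,\cdot)=\widetilde V(r,\cdot)$. If $V$ solves \eqref{E0}, then $w^r$ solves \eqref{Er}. If $V$ solves \eqref{Eup}, then $w^r$ lies below the obstacle, is a subsolution of \eqref{Er} everywhere, and is a supersolution off the contact set. For \eqref{Elow} the roles are reversed. Theorem~\ref{T1} follows from the next proposition by taking $s=1$ and using continuity at $t=T$.

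\begin{proposition}\label{P1}
Under H1)--H3), for all $r_0,r_1\in(0,\sqrt T]$, $s\in[0,1]$ and $x_0,x_1\in\R^d$,
\[
|w^{r_1}(s,x_1)-w^{r_0}(s,x_0)|\le C(|r_1-r_0|+|x_1-x_0|).
\]
\end{proposition}

We prepare the proof with a change of unknown. Let $R=\max(L,\sup|V|)$.

\begin{lemma}\label{Lchange}
There are $\nu_0>0$ and a function $\Theta$, smooth near $[-R,R]$ and with $\frac12\le\Theta'\le1$ on $[-R,R]$, such that $\Theta(V)$ solves the same equation as $V$ with $(f,\varphi,\Phi)$ replaced by $(g,\Theta(\varphi),\Theta(\Phi))$. For $v\ge v'$ in $\Theta([-R,R])$ the driver $g$ satisfies $|g|\le C(1+|z|^2)$ and
\begin{align}
|g(t,x,v,z,u)-g(t',x',v,z',u)|&\le C\big(\mathsf n^2(|t-t'|+|x-x'|)+\mathsf n|z-z'|\big),\label{g1}\\
g(t,x,v,z,u)-g(t,x,v',z,u)&\le(C-\nu_0|z|^2)(v-v').\label{g2}
\end{align}
\end{lemma}

\begin{proof}
Let $\chi(y)=2-e^{N(y-R)}$ and $\Theta'=1/\chi$, with $N>0$ to be chosen. For smooth functions related by $v=\Theta(V)$ we have $\partial_tV=\chi\partial_tv$, $\nabla V=\chi\nabla v$ and $D^2V=\chi(D^2v+\chi'\nabla v^*\nabla v)$. Applying this to test functions gives the equation for $\Theta(V)$, with
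\[
g(t,x,\Theta(y),z,u)=\tfrac12\chi'(y)|z|^2+\frac{f(t,x,y,\chi(y)z,u)}{\chi(y)}.
\]
The growth bound and \eqref{g1} follow from H2). By H2) again, the last term is Lipschitz in $y$, and its derivative is at most $L+C_0|\chi'|(1+|z|^2)$, where $C_0$ depends only on $L$ and $R$. Since $\chi''=-N|\chi'|$, the choice $N=2C_0+2$ gives
\[
\frac{d}{dy}\,g(t,x,\Theta(y),z,u)\le L+C_0|\chi'|-|\chi'||z|^2\quad\text{for a.e. }y\in[-R,R].
\]
Integration yields \eqref{g2} with $\nu_0=Ne^{-2NR}$.
\end{proof}

\begin{proof}[Proof (of Proposition~\ref{P1})]
Put $v_i=\Theta(w^{r_i})$ and $h=|r_1-r_0|$. Fix $\ell>h$ and set
\[
\theta=(|x_1-x_0|^2+\ell^2)^{1/2},\qquad \Pi(s,x_0)=(1+|x_0|^2)^{1/2}+\frac1{1-s}.
\]
We claim that there are $M,\mu\ge1$, independent of $r_0,r_1,\ell$, such that for $0<\eps\le e^{-\mu}\ell$,
\begin{equation}\label{claim1}
e^{-\mu s}\big(v_1(s,x_1)-v_0(s,x_0)\big)-M\theta-\eps\Pi\le0\quad\text{on }[0,1)\times\R^{2d}.
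\end{equation}
The proposition follows on letting $\eps\to0$ and $\ell\downarrow h$, and exchanging the indices.

If \eqref{claim1} fails, its left-hand side attains a positive maximum. At a maximum point write $G=v_1(s,x_1)-v_0(s,x_0)$, $\Lambda=Me^{\mu s}$ and $t_i=T-r_i^2s$. Then
\[
M\theta\le\Lambda\theta<G\le2R,\qquad |t_1-t_0|\le C\theta .
\]
If $s=0$, then $G\le C\theta$ by H1). The same bound holds if $w^{r_0}$ touches an upper obstacle at $(s,x_0)$, or if $w^{r_1}$ touches a lower obstacle at $(s,x_1)$. For large $M$ these cases are excluded. Near the points in question, $v_1$ is then a subsolution and $v_0$ a supersolution of \eqref{Er}, with driver $g$ and with $r=r_1$ and $r=r_0$ respectively.

Lemma~\ref{Lsums}, applied to $v_1$ and $-v_0$, gives a limiting superjet $(\tau_1,p_1,X_1)$ of $v_1$ and a limiting subjet $(\tau_0,p_0,X_0)$ of $v_0$ with
\begin{gather*}
\tau_1-\tau_0\ge\mu G,\qquad |p_1|\le\Lambda,\qquad|p_1-p_0|\le\theta,\\
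X_1[\xi_1]-X_0[\xi_0]\le\Lambda\theta^{-1}|\xi_1-\xi_0|^2+2\theta(|\xi_0|^2+|\xi_1|^2),\qquad\xi_0,\xi_1\in\R^d.
\end{gather*}
Let $u$ attain the infimum in the supersolution inequality. Put $z_i=p_i\sigma(t_i,x_i,u)$ and $g_i=g(t_i,x_i,v_i(s,x_i),z_i,u)$. The two matrices $r_i\sigma(t_i,x_i,u)$ differ by at most $C\theta$, and so do the two vectors $r_i^2b(t_i,x_i,u)$. We subtract the viscosity inequalities and take for $\xi_i$ the columns of $r_i\sigma(t_i,x_i,u)$. This gives
\[
\mu G\le CG+r_1^2(g_1-g_0)+(r_1^2-r_0^2)g_0,
\]
where from now on $C$ does not depend on $M$ or $\mu$. We have $|z_1-z_0|\le C\Lambda\theta\le CG\le C$ and $\theta\le G/M$. Hence, by \eqref{g2} and \eqref{g1},
\[
g_1-g_0\le\Big(C-\nu_0|z_1|^2+\frac CM(1+|z_1|^2)+C(1+|z_1|)\Big)G.
\]
For $M\ge2C/\nu_0$ the bracket is bounded above by a constant. Therefore
\begin{equation}\label{last1}
\mu G\le CG+Ch(1+|z_0|^2).
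\end{equation}

If $h=0$, this is impossible for large $\mu$. So \eqref{claim1} holds whenever $r_0=r_1$, and $V$ is Lipschitz in $x$, uniformly in $t$. For general $h$ we now know that $|p_0|\le C$, hence $|z_0|\le C$. Since $h\le\theta\le G$, \eqref{last1} is again impossible for large $\mu$.
\end{proof}

\begin{remark}\label{remEx}
Let $f_k$ be obtained from $f$ by projecting $z$ onto the ball of radius $k$. It is globally Lipschitz and satisfies H2) with the same $L$. The corresponding equation has a unique solution $V_k$ by \cite{BL1,BL2,WY}, and $|V_k|\le(L+1)e^{LT}$ by comparison. By Theorem~\ref{T1} the $V_k$ are Lipschitz in $x$, uniformly in $k$, so $V_k$ solves the original equation for large $k$. Conversely, every solution is Lipschitz in $x$ and thus solves the truncated equation for large $k$. This gives existence, uniqueness, and a bound for $\sup|V|$ under H1)--H3).
\end{remark}

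\section{The semiconcavity up to the terminal time}

We begin with three examples. The first shows that H5)(c) cannot be reduced to H5)(a) by a better choice of $\sigma$. The other two prove parts (ii) and (iii) of Theorem~\ref{T3}.

\begin{example}\label{exChoi}
Choi \cite{Ch} proved that the form
\[
B(x,\xi)=\sum_{i\in\mathbb Z/3}\big(x_i^2\xi_i^2+2x_i^2\xi_{i+1}^2-2x_ix_{i+1}\xi_i\xi_{i+1}\big),\qquad x,\xi\in\R^3,
\]
is nonnegative but is not a sum of squares of bilinear forms. Define $c$ by $c(x)[\xi]=\chi(x)B(x,\xi)$, where $\chi\ge0$ is a smooth cut-off equal to $1$ near $0$. Then $c$ is nonnegative, smooth and compactly supported. Suppose that $c=\gamma\gamma^*$ near $0$, with $\gamma$ differentiable at $0$ and having any number of columns. Then $\gamma(0)=0$, and the terms of second order give $B(x,\xi)=|\xi^*\sum_ix_i\partial_i\gamma(0)|^2$, a contradiction.
\end{example}

\begin{example}
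Let $\chi\in C_c^\infty(-1,1)$ with $\chi\ge0$ and $\chi(0)=1$, and put
\[
\varsigma(x_2)=\sum_{k\ge1}k\,2^{-k(1+\alpha)}\chi(2^kx_2-3).
\]
The terms have disjoint supports. Hence $\varsigma$ is bounded and Lipschitz, and $\varsigma^2\in\Hc^\nu$ for all $\nu<2+2\alpha$. Take $d=2$, $m=1$, $\sigma=\sigma^\II=(\varsigma(x_2),0)^*$, $b=0$, $f=0$ and $\Phi(x)=-|\sin x_1|$. With $\psi$ as in Example~\ref{exHeat},
\[
V(t,(0,x_2))=-\psi\big(\varsigma(x_2)\sqrt{T-t}\big).
\]
The second difference of this function at $x_2=3\cdot2^{-k}$, with step $2^{-k}$, is $2\psi(k2^{-k(1+\alpha)}\sqrt{T-t})$. For $t<T$ its ratio to $2^{-k(1+\alpha)}$ tends to infinity. So $V(t,\cdot)$ is not $\alpha$-semiconcave for any $t<T$.
\end{example}

\begin{example}
Let $d=2$ and $b=0$. First take $m=2$, $f=z_1$ and $\Phi(x)=\sin x_1$. Let $\sigma=\sigma^\II$ have first row $(k,\sqrt{1-k^2})$, where $k=\frac12|\sin x_2|$, and second row zero. Then $\sigma\sigma^*$ is constant, all assumptions except H5)(b) hold, and
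\[
V(t,x)=e^{-(T-t)/2}\sin\big(x_1+\tfrac12(T-t)|\sin x_2|\big).
\]

Next take $m=1$, $\sigma=(1,0)^*$, $f=|z|$ and $\Phi(x)=\sin x_1\sin x_2$. Let $v$ solve the one-dimensional problem $v_t+\frac12v_{xx}+|v_x|=0$, $v(T,x)=\sin x$. By homogeneity and reflection,
\[
V(t,x)=|\sin x_2|\,v\big(t,x_1\operatorname{sgn}(\sin x_2)\big).
\]
Comparison with the subsolutions $e^{-(T-t)/2}\sin(x+k(T-t))$, for constant $k\in(0,1]$, shows that $v(t,0)>0$ for $t<T$.

In both cases $x_2\mapsto V(t,(0,x_2))$ has a convex corner at $0$ for $t<T$, so it is not $\alpha$-semiconcave for any $\alpha$.
\end{example}

We turn to Theorem~\ref{T2}. Its core is the following midpoint estimate.

\begin{proposition}\label{P2}
Under the assumptions of Theorem~\ref{T2}, let $0<\ell\le1$, $0\le h\le\ell$ and $r_0\pm h\in(0,\sqrt T]$. Then, for all $x,k\in\R^d$ with $|k|\le\ell$,
\[
\widetilde V(r_0+h,x+k)+\widetilde V(r_0-h,x-k)-2\widetilde V(r_0,x)\le C\ell^{1+\alpha}.
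\]
\end{proposition}

We deduce the theorem first.

\begin{proof}[Proof (of Theorem~\ref{T2})]
As $\widetilde V$ is continuous and bounded, the estimate extends to $r_0-h=0$ and to $\ell>1$. Fix two points $\xi,\xi'$ at distance $l$, and let
\[
D(\lambda)=\lambda\widetilde V(\xi)+(1-\lambda)\widetilde V(\xi')-\widetilde V(\lambda\xi+(1-\lambda)\xi').
\]
Since $D(0)=0$, we have $2D(\lambda)\le D(2\lambda)+C(\lambda l)^{1+\alpha}$ for $\lambda\le\frac12$. The same holds for $D(1-\cdot)$. At a maximum point of $D$ this gives $\max D\le Cl^{1+\alpha}$. Iterating the inequality
\[
\frac{D(\lambda)}\lambda\le \frac{D(2\lambda)}{2\lambda}+C\lambda^\alpha l^{1+\alpha}
\]
until the argument exceeds $\frac12$, we get $D(\lambda)\le C\lambda l^{1+\alpha}$ for $\lambda\le\frac12$. By symmetry, $\widetilde V$ is $\alpha$-semiconcave.

On $[0,T-\delta]$ the function $r(t)=\sqrt{T-t}$ satisfies $|r'|\le\delta^{-1/2}$ and $|r''|\le\delta^{-3/2}$. So $r'$ is $\alpha$-H\"older with constant $C\delta^{-1/2-\alpha}$, and
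\begin{gather*}
|\lambda r(t)+(1-\lambda)r(t')-r(\lambda t+(1-\lambda)t')|\le C\lambda(1-\lambda)\delta^{-\frac12-\alpha}|t-t'|^{1+\alpha},\\
|r(t)-r(t')|^{1+\alpha}\le C\delta^{-\frac12-\alpha}|t-t'|^{1+\alpha}.
\end{gather*}
Since $\widetilde V$ is $\alpha$-semiconcave and, by Theorem~\ref{T1}, Lipschitz, \eqref{rate} follows.
\end{proof}

The proof of Proposition~\ref{P2} needs three lemmas. The first factorizes a matrix function of one variable up to an error of fourth order. For $\alpha<1$ it will be essential that no bound on $A$ or $A'$ is assumed.

\begin{lemma}\label{L1d}
Let $A:\R\to\Sp$ be smooth, with $|A^{(j)}|\le B$ for $j=2,3,4$. There is a smooth map $\gamma:[-1,1]\to\R^{d\times3d}$ such that
\[
|\gamma'|+|\gamma''|\le C,\qquad|\gamma(\tau)\gamma(\tau)^*-A(\tau)|\le C\tau^4,
\]
where $C$ depends only on $B$ and $d$.
\end{lemma}

\begin{proof}
Let $S=(A+I)^{1/2}$, so that $S\ge I$. By Lemma~\ref{Lmat}(i), $|S'|\le C$. Writing the identity $SS''+S''S=A''-2S'S'$ in an eigenbasis of $S$, we get $|S''|\le C$. Hence the first two derivatives of $S-S^{-1}$ are bounded by $C$. Now
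\[
A=(S-S^{-1})^2+\widehat A,\qquad \widehat A:=I-(A+I)^{-1},\qquad 0\le\widehat A\le I.
\]
The matrices $B_j=S^{-1}A^{(j)}S^{-1}$, $1\le j\le4$, are bounded by $C$; for $j=1$ this follows from $B_1=S^{-1}S'+S'S^{-1}$. Each derivative of $\widehat A$ of order one to four is a linear combination of products $S^{-1}B_{j_1}\cdots B_{j_n}S^{-1}$, and is therefore bounded by $C$ on $\R$.

Let $P$ be the sum of the cubic Taylor polynomial of $\widehat A$ at $0$ and $C_1\tau^4I$. For a suitable constant $C_1$,
\[
0\le\widehat A(\tau)\le P(\tau)\le\widehat A(\tau)+2C_1\tau^4I\quad\text{for all }\tau\in\R.
\]
By Lemma~\ref{Lmat}(iii), $P=QQ^*$ with a $d\times2d$ matrix polynomial $Q$. Since $|Q|^2=\tr P\le C(1+\tau^4)$, the degree of $Q$ is at most two and its coefficients are bounded by $C$. The block matrix $\gamma=(S-S^{-1},\,Q)$ has the required properties.
\end{proof}

For a triple $g=(g_-,g_0,g_+)$ of numbers, vectors or matrices we write
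\[
\Delta g=g_+-g_-,\qquad\Delta^2g=g_++g_--2g_0 .
\]
Functions and products of triples are taken componentwise. The next lemma replaces a global factorization of $c$.

\begin{lemma}[Three-point factorization]\label{L3pt}
Let $c\in\Hc^{2+2\alpha}(\R^n;\Sp)$. For every triple $\pi$ of points of $\R^n$ there is a triple $\gamma$ of $d\times3d$ matrices with $\gamma_i\gamma_i^*=c(\pi_i)$ and
\[
|\Delta\gamma|\le C|\Delta\pi|,\qquad|\Delta^2\gamma|\le C\big(|\Delta\pi|^{1+\alpha}+|\Delta^2\pi|\big).
\]
The constant depends only on $n,d,\alpha$ and the norm of $c$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lmat}(i), $c^{1/2}$ is bounded and Lipschitz. Let $h=|\Delta\pi|/2$. If $h=0$ or $h\ge1$, we can take $\gamma_i=(c(\pi_i)^{1/2},0)$.

Otherwise write $\pi_\pm=\bar\pi\pm he$ with $|e|=1$, and put $c_0(\lambda)=c(\bar\pi+\lambda e)$. Fix $\varrho\in C_c^\infty(\R)$ with integral one and vanishing moments of orders $1,2,3$, and let $c_h(\lambda)=\int c_0(\lambda-hy)\varrho(y)\,dy$. Then
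\[
|c_h-c_0|\le C_0h^{2+2\alpha},\qquad|c_h''|\le C,\qquad|c_h^{(4)}|\le Ch^{2\alpha-2}.
\]
The first and last bounds are obtained by subtracting the Taylor polynomial of $c_0$ at $\lambda$, which has degree at most three. By interpolation, $|c_h'''|\le Ch^{\alpha-1}$. Thus, with $k=h^{\alpha-1}$, the function
\[
A(\tau)=k^2\big(c_h(\tau/k)+C_0h^{2+2\alpha}I\big)
\]
satisfies the assumptions of Lemma~\ref{L1d} with $B$ independent of $h$. Let $\gamma(\cdot)$ be the map given by that lemma. Identify the indices $-,0,+$ with $j=-1,0,1$, and set $\widetilde\gamma_j=k^{-1}\gamma(jh^\alpha)$. As $h^\alpha/k=h$, we obtain
\begin{gather*}
|\Delta\widetilde\gamma|\le Ck^{-1}h^\alpha=Ch,\qquad|\Delta^2\widetilde\gamma|\le Ck^{-1}h^{2\alpha}=Ch^{1+\alpha},\\
|\widetilde\gamma_j\widetilde\gamma_j^*-c_0(jh)|\le Ck^{-2}h^{4\alpha}+Ch^{2+2\alpha}\le Ch^{2+2\alpha}.
\end{gather*}

It remains to make the factorization exact. Take a polar decomposition $\widetilde\gamma_j=(\widetilde\gamma_j\widetilde\gamma_j^*)^{1/2}O_j$, with $O_j\in\R^{d\times3d}$ and $O_jO_j^*=I$, and put $\gamma_j=c(\pi_j)^{1/2}O_j$. Lemma~\ref{Lmat}(ii) and the Lipschitz continuity of $c^{1/2}$ give
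\[
|\gamma_\pm-\widetilde\gamma_\pm|\le Ch^{1+\alpha},\qquad|\gamma_0-\widetilde\gamma_0|\le Ch^{1+\alpha}+C|\pi_0-\bar\pi|.
\]
Since $|\pi_0-\bar\pi|=|\Delta^2\pi|/2$, the lemma follows.
\end{proof}

If a function $g$ is Lipschitz and $\alpha$-semiconcave, then for every triple $\omega$ in its domain
\begin{equation}\label{sc}
\Delta^2g(\omega)\le C\big(|\Delta\omega|^{1+\alpha}+|\Delta^2\omega|\big).
\end{equation}
For $g\in\Hc^{1+\alpha}$ the same bound holds for $|\Delta^2g(\omega)|$.

We shall replace $\sigma^\II$ by a factor with $3d$ columns, so the driver has to be rewritten accordingly. Fix $u$ and a unit vector $e$ in the space of the variable $z^\II$. For $\zeta\in\R^{3d}$ let
\[
F(t,x,y,(z^\I,\zeta))=f(t,x,y,(z^\I,|\zeta|e),u).
\]
If the second group is empty, we let $c=0$, and $F$ is just $f$, independent of $\zeta$.

\begin{lemma}\label{Ldriver}
On each set on which $(y,z^\I,\zeta)$ is bounded, $F$ is bounded, Lipschitz and satisfies \eqref{sc}, uniformly in $u$.
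\end{lemma}

\begin{proof}
The first two assertions follow from H2). It is therefore enough to prove \eqref{sc} when $\Delta^2\omega=0$ and the second group is not empty. Write $\omega=(\omega',\zeta)$ and $F(\omega)=\phi(\omega',|\zeta|)$, where $\phi(\omega',\rho)=f(t,x,y,(z^\I,\rho e),u)$ for $\rho\in\R$. With $\bar\rho=(|\zeta_+|+|\zeta_-|)/2$, H4) gives
\[
F(\omega_+)+F(\omega_-)\le2\phi(\omega_0',\bar\rho)+C|\Delta\omega|^{1+\alpha}.
\]
This suffices if $\bar\rho=0$. Otherwise write $|\zeta_0|=\lambda\bar\rho+(1-\lambda)(-\bar\rho)$ with $\lambda\in[0,1]$. Then
\[
4\lambda(1-\lambda)\bar\rho^2=\bar\rho^2-|\zeta_0|^2\le|\Delta\zeta|^2/4.
\]
By H5)(b), $\phi$ is even in $\rho$. Using H4) and $|\Delta\zeta|\le2\bar\rho$, we conclude that
\[
\phi(\omega_0',\bar\rho)-\phi(\omega_0',|\zeta_0|)\le C\lambda(1-\lambda)\bar\rho^{1+\alpha}\le C|\Delta\zeta|^2\bar\rho^{\,\alpha-1}\le C|\Delta\zeta|^{1+\alpha}.\qedhere
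\]
\end{proof}

\begin{proof}[Proof (of Proposition~\ref{P2})]
Let $r_\pm=r_0\pm h$, $w_i=w^{r_i}$ and $K=\ell^{\alpha-1}\ge1$. For a triple $x$ in $\R^d$ and a triple $y$ in $\R$ put
\[
\theta=(|\Delta x|^2+\ell^2)^{1/2},\qquad q=\big(|\Delta^2x|^2+K^2\theta^4\big)^{1/2},\qquad G(y)=\Delta^2y+\kappa K(\Delta y)^2.
\]
We shall use repeatedly that
\begin{equation}\label{scale}
h\le\ell\le\theta,\qquad\theta^2\le K\theta^2\le q,\qquad \rho^{1+\alpha}\le K\rho^2\ \text{ for }\rho\ge\ell .
\end{equation}
With $\Pi$ as in Section 2, let
\[
\Gamma(s,x,y)=e^{-\mu s}G(y)-Mq-\eps\Pi(s,x_0),\qquad0<\eps\le e^{-\mu}\ell^2.
\]
We shall choose $\kappa,M,\mu\ge1$, in this order and independently of $\ell,h,r_0$, so that
\begin{equation}\label{claim2}
\Gamma\big(s,x,(w_i(s,x_i))_i\big)\le0\quad\text{on }[0,1)\times\R^{3d}.
\end{equation}
This implies the proposition. Indeed, let $\eps\to0$ and then $s\to1$. If $\Delta^2x=0$ and $|\Delta x|\le2\ell$, then $q\le5\ell^{1+\alpha}$, and we get $\Delta^2\widetilde V(r,x)\le5Me^\mu\ell^{1+\alpha}$.

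Suppose that \eqref{claim2} fails. Since $V$ is bounded, the left-hand side attains a positive maximum at some point $(s,x)$. At this point write
\[
y_i=w_i(s,x_i),\quad \pi_i=(T-r_i^2s,x_i),\quad G=G(y),\quad\Lambda=Me^{\mu s},\quad\beta=2\kappa K\Delta y.
\]
Then
\begin{equation}\label{basic}
q\le Mq\le\Lambda q<G,\qquad|\Delta\pi|\le C\theta,\qquad|\Delta^2\pi|\le2h^2+|\Delta^2x|\le Cq.
\end{equation}
In what follows, $C$ is independent of $\kappa,M,\mu,\eps,\ell,h,r_0$.

\medskip
\noindent\textbf{Step 1: the position of the maximum.}
Proposition~\ref{P1} gives $|\Delta y|\le C\theta$ and $|\Delta^2y|\le C(\theta+q)$. In particular $\kappa K(\Delta y)^2\le C\kappa q$. If $M$ is a sufficiently large multiple of $\kappa$, it follows that
\begin{equation}\label{d2y}
\tfrac12Mq<\Delta^2y\le G.
\end{equation}
For large $M$ we deduce $\frac14MK\theta^2\le\frac14Mq\le C\theta$, that is, $K\theta\le C/M$. Enlarging $M$ once more, we get
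\begin{equation}\label{beta}
|\beta|\le C\kappa K\theta\le\tfrac12 .
\end{equation}

If $s=0$, then $\Delta^2y=\Delta^2\Phi(x)\le Cq$ by \eqref{sc} and \eqref{scale}. In the case of \eqref{Eup} we have $y_\pm\le\varphi(\pi_\pm)$, so $y_0=\varphi(\pi_0)$ would give $\Delta^2y\le\Delta^2\varphi(\pi)\le Cq$. For large $M$ both possibilities contradict \eqref{d2y}. Thus $s\in(0,1)$, the functions $w_\pm$ are subsolutions of their equations \eqref{Er}, and $w_0$ is a supersolution of its equation near $(s,x_0)$. This fixes $M$ in terms of $\kappa$.

\medskip
\noindent\textbf{Step 2: the jets.}
For a triple $g$ put
\[
\Delta^2_\beta g=(1+\beta)g_++(1-\beta)g_--2g_0=\Delta^2g+\beta\Delta g.
\]
We have $\partial G/\partial y_\pm=1\pm\beta>0$ by \eqref{beta}, so Lemma~\ref{Lsums} applies to $w_-,w_+$ and $-w_0$. It provides limiting superjets $(\tau_\pm,p_\pm,X_\pm)$ of $w_\pm$ and a limiting subjet $(\tau_0,p_0,X_0)$ of $w_0$. As $\eps e^{\mu s}\le q$, they satisfy, for every triple $\xi$ in $\R^d$,
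\begin{align}
\Delta_\beta^2\tau&\ge\mu G,\label{j0}\\
|\Delta^2_\beta(p\xi)|&\le\Lambda|Dq\,\xi|+q|\xi|,\label{j1}\\
\Delta^2_\beta(X[\xi])+2\kappa K|\Delta(p\xi)|^2&\le\Lambda D^2q[\xi]+2q|\xi|^2.\label{j2}
\end{align}
Moreover $|p_i|\le C$, because $V$ is Lipschitz in $x$. Differentiating $q^2$, and using $D^2q\le D^2(q^2)/(2q)$, we find
\[
|Dq\,\xi|\le|\Delta^2\xi|+2K\theta|\Delta\xi|,\qquad D^2q[\xi]\le\frac{|\Delta^2\xi|^2+6K^2\theta^2|\Delta\xi|^2}{q}.
\]
Call a triple $g$ \emph{tame} if $|g_i|\le C$, $|\Delta g|\le C\theta$ and $|\Delta^2g|\le Cq$. For tame $\xi$, the right-hand sides of \eqref{j1} and \eqref{j2} are at most $C\Lambda q\le CG$. If $g$ is tame, so is $rg$, because
\begin{equation}\label{prod}
\Delta(rg)=r_0\Delta g+h(g_++g_-),\qquad\Delta^2(rg)=r_0\Delta^2g+h\Delta g.
\end{equation}

\medskip
\noindent\textbf{Step 3: the diffusion and the drift.}
Let $u$ attain the infimum in the supersolution inequality for $w_0$. By \eqref{j0} and the three viscosity inequalities,
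\begin{equation}\label{visc}
\mu G\le\Delta^2_\beta\big(r^2H(\pi,y,p,X,u)\big).
\end{equation}
Let $\chi\ge0$ be a smooth function equal to $1$ on $[0,\sqrt T]$, with compact support in $\{\rho^2<T+\eta\}$. The function $(\rho,x')\mapsto\chi(\rho)c(T-\rho^2s,x',u)$ belongs to $\Hc^{2+2\alpha}(\R^{1+d};\Sp)$, uniformly in $s$ and $u$. We apply Lemma~\ref{L3pt} to it at the points $(r_i,x_i)$. By \eqref{scale}, we obtain a tame triple $\gamma$ with $\gamma_i\gamma_i^*=c(\pi_i,u)$. Put
\[
\Sigma_i=(\sigma^\I(\pi_i,u),\gamma_i),\qquad b_i=b(\pi_i,u),\qquad z_i=p_i\Sigma_i,\qquad F_i=F(\pi_i,y_i,z_i).
\]
By H5)(a), \eqref{scale} and \eqref{basic}, the triples $\Sigma$ and $b$ are tame. Hence so are $r\Sigma$ and $r^2b$. Also $|z_i|\le C$.

We have $\Sigma_i\Sigma_i^*=\sigma\sigma^*(\pi_i,u)$ and $|p_i\gamma_i|=|p_i\sigma^\II(\pi_i,u)|$. By H5)(b), therefore,
\[
r_i^2H(\pi_i,y_i,p_i,X_i,u)=\tfrac12\tr\big((r_i\Sigma_i)^*X_i(r_i\Sigma_i)\big)+p_i(r_i^2b_i)+r_i^2F_i .
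\]
We use \eqref{j2} for each column of $r\Sigma$, and \eqref{j1} for $r^2b$. Then \eqref{visc} gives
\[
\mu G\le CG-\kappa K|\Delta(rz)|^2+\Delta^2_\beta(r^2F).
\]
Let $Z=r_0|\Delta z|$. By \eqref{prod}, $|\Delta(rz)|^2\ge\frac12Z^2-Ch^2$. Since $Kh^2\le q\le G$, we arrive at
\begin{equation}\label{main}
\mu G\le C\kappa G-\tfrac12\kappa KZ^2+\Delta^2_\beta(r^2F).
\end{equation}

\medskip
\noindent\textbf{Step 4: the driver.}
Using \eqref{j1} for the columns of $\Sigma$ gives $|\Delta^2_\beta z|\le CG$. Hence $|\Delta^2z|\le CG+|\beta||\Delta z|$. By Lemma~\ref{Ldriver} we have $|F_i|\le C$ and $|\Delta F|\le C(\theta+|\Delta z|)$. The same lemma, with \eqref{scale}, \eqref{basic} and \eqref{d2y}, gives
\begin{align*}
\Delta^2F&\le C(\theta+|\Delta z|)^{1+\alpha}+C\big(|\Delta^2\pi|+|\Delta^2y|+|\Delta^2z|\big)\\
&\le CK|\Delta z|^2+CG+C|\beta||\Delta z|.
\end{align*}
Expanding $r_\pm^2=(r_0\pm h)^2$, we have
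\[
\Delta^2_\beta(r^2F)=r_0^2\Delta^2F+\big(2r_0h+\beta(r_0^2+h^2)\big)\Delta F+\big(h^2+2\beta r_0h\big)(F_++F_-).
\]
Now use $h\le\min(r_0,\theta)$, then \eqref{beta} and Young's inequality:
\begin{align*}
\Delta^2_\beta(r^2F)&\le CKZ^2+CG+C(\theta+|\beta|)(\theta+Z)\\
&\le CKZ^2+CG+C\kappa K\theta(\theta+Z)\\
&\le C_*KZ^2+C\kappa^2G.
\end{align*}
Here $C_*\ge1$ does not depend on $\kappa$, $M$ or $\mu$. We choose $\kappa=2C_*$. The terms in $Z^2$ then cancel in \eqref{main}, which becomes $\mu G\le C\kappa^2G$. As $G>0$, this is impossible for $\mu>C\kappa^2$. So \eqref{claim2} holds.
\end{proof}

\section{Appendix}

\subsection{Nonnegative matrices}

We used the following known facts.

\begin{lemma}\label{Lmat}
{\rm(i)} If $A:\R^n\to\Sp$ is of class $C^2$ and its second derivatives are bounded by $B$, then $A^{1/2}$ is Lipschitz, with a constant depending only on $B,n,d$.

{\rm(ii)} $|A^{1/2}-B^{1/2}|\le\sqrt d\,|A-B|^{1/2}$ for all $A,B\in\Sp$.

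{\rm(iii)} If $P$ is a matrix polynomial in one variable with $P(\tau)\in\Sp$ for all $\tau\in\R$, then $P=QQ^*$ for a real $d\times2d$ matrix polynomial $Q$.
\end{lemma}

Part (i) is due to Freidlin and to Phillips and Sarason; see \cite[Theorem 5.2.3]{SV}. Part (ii) follows from the operator monotonicity of the square root, which gives $A^{1/2}\le B^{1/2}+|A-B|^{1/2}I$ and the same with $A,B$ exchanged. Part (iii) goes back to Jakubovi\v c; see \cite{CLR,HS}.

\subsection{The theorem of sums}

We write $\mathcal P^{2,+}$ and $\overline{\mathcal P}^{2,+}$ for the parabolic superjet and its closure, as in \cite{CIL}. Elements of the closure were called limiting superjets above. We say that a continuous function $w$ has \emph{property} (B) at a point if this point has a neighbourhood in which, for each $R$, the number $\tau$ is bounded above over all $(\tau,p,X)\in\mathcal P^{2,+}w(s,x)$ with $|p|+|X|\le R$. Local subsolutions of \eqref{Er}, and negatives of local supersolutions, have this property. The following is \cite[Theorem 8.3]{CIL}.

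\begin{lemma}\label{LCIL}
Let $w_1,\dots,w_n$ be continuous near $(\hat s,\hat x_i)$ and have property (B) there. Let $\Psi$ be of class $C^2$, and suppose that $\sum_iw_i(s,x_i)-\Psi(s,x)$ has a local maximum at $(\hat s,\hat x)$. Put $A=D_x^2\Psi(\hat s,\hat x)$. Then for each $\eps>0$ there are $(\tau_i,\nabla_{x_i}\Psi(\hat s,\hat x),X_i)\in\overline{\mathcal P}^{2,+}w_i(\hat s,\hat x_i)$ with
\[
\sum_i\tau_i=\partial_s\Psi(\hat s,\hat x),\qquad \operatorname{diag}(X_1,\dots,X_n)\le A+\eps A^2 .
\]
\end{lemma}

In Section 3 the functions $w_i$ enter nonlinearly. This case reduces to Lemma~\ref{LCIL} if their values are treated as additional variables.

\begin{lemma}\label{Lsums}
Let $w_1,\dots,w_n$ be as in Lemma~\ref{LCIL}, with $x_i\in\R^d$, and let $\Gamma(s,x,y)$, $y\in\R^n$, be of class $C^2$. Suppose that $\Gamma(s,x,(w_i(s,x_i))_i)$ has a local maximum at $(\hat s,\hat x)$, and that $a_i:=\partial_{y_i}\Gamma>0$ for all $i$. Here and below the derivatives of $\Gamma$ are taken at $(\hat s,\hat x,(w_i(\hat s,\hat x_i))_i)$. Then for each $\eps>0$ there are $(\tau_i,p_i,X_i)\in\overline{\mathcal P}^{2,+}w_i(\hat s,\hat x_i)$ such that
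\begin{gather*}
\partial_s\Gamma+\sum_ia_i\tau_i=0,\qquad\nabla_{x_i}\Gamma+a_ip_i=0,\\
\sum_ia_iX_i[\xi_i]+D^2_{(x,y)}\Gamma\big[(\xi_i,p_i\xi_i)_i\big]\le\eps|\xi|^2\quad\text{for all }\xi\in(\R^d)^n.
\end{gather*}
\end{lemma}

\begin{proof}
After translations we may assume that $(\hat s,\hat x)=0$, $w_i(0,0)=0$ and $\Gamma(0)=0$. Write $w=(w_i(s,x_i))_i$ and fix $\eps'>0$. For $(s,x,y)$ near $0$ and a large constant $N$,
\begin{align*}
0\ge\Gamma(s,x,w)&\ge\Gamma(s,x,y)+\sum_ia_i(w_i-y_i)-C\big(|(s,x,y)|+|w-y|\big)|w-y|\\
&\ge\Gamma(s,x,y)-\eps'|(s,x,y)|^2+\sum_i\phi_i(w_i-y_i),
\end{align*}
where $\phi_i(v)=a_iv-Nv^2$, and $C$ depends on $\Gamma$. Put
\[
\widehat w_i(s,x_i,y_i)=\phi_i(w_i(s,x_i)-y_i),\qquad\Psi=-\Gamma+\eps'|(s,x,y)|^2.
\]
Then $\sum_i\widehat w_i-\Psi$ has a local maximum at $0$.

We next convert jets of $\widehat w_i$ into jets of $w_i$, omitting the index $i$. Let $(\hat\tau,(P,P'),Y)$ belong to $\mathcal P^{2,+}\widehat w(s,x,y)$ at a point near $0$. There $a':=\phi'(w(s,x)-y)$ is close to $a>0$. Since $\widehat w$ is differentiable in $y$, we have $P'=-a'$. Let $p=P/a'$ and $J\xi=(\xi,p\xi)$. In the inequality defining the superjet, take space increments of the form $J\xi$. The linear term in $\xi$ vanishes, and we obtain
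\[
\phi\big(w(s',x+\xi)-y-p\xi\big)\le\phi\big(w(s,x)-y\big)+\hat\tau(s'-s)+\tfrac12Y[J\xi]+o(|s'-s|+|\xi|^2).
\]
Near $0$, $\phi$ has a smooth increasing inverse. Applying it shows that
\[
\big(\hat\tau/a',\ p,\ J^*YJ/a'\big)\in\mathcal P^{2,+}w(s,x).
\]
Hence $\widehat w$ has property (B) at $0$. Passing to the limit, the same correspondence holds between the closed jets at $0$, with $a'=a$.

Apply Lemma~\ref{LCIL} to the $\widehat w_i$ and $\Psi$, with parameter $\eps'$, and convert the resulting jets. This gives the two identities. It also gives
\[
\sum_ia_iX_i[\xi_i]\le(A+\eps'A^2)\big[(\xi_i,p_i\xi_i)_i\big],\qquad A=-D^2_{(x,y)}\Gamma+2\eps'I.
\]
The vectors $p_i=-\nabla_{x_i}\Gamma/a_i$ do not depend on $\eps'$, so the asserted inequality holds once $\eps'$ is small enough.
\end{proof}

\end{document}
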